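\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Gmax}{G_{\max}}

\begin{document}
\title{Perfect cycles, perfect paths, and the minimum $d$-cube density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypercube, inducibility, perfect cycle, perfect path}

\begin{abstract}
The $d$-cube density $\pi(H,d)$ of a set $H\subseteq V(Q_d)$ is the largest limiting fraction of sub-$d$-cubes of $Q_n$ which a set of vertices can meet in an exact copy of $H$. Goldwasser and Hansen found it for the perfect cycle $C_8$ and the perfect path $P_4$, and conjectured that $\pi(C_{2d},d)=d!/d^d$ for $d\geq4$ and $\pi(P_{d+1},d)=d!/(d+1)^{d-1}$ for $d\geq3$. We disprove the first conjecture for every $d\geq12$ and the second for every $d\geq10$. Both fail by an exponential factor: for large $d$ the two densities lie between $0.4639^d$ and $0.6066^d$. On the other hand, we prove the first conjecture for $d=5$, and we show that the smallest possible density, $d!/d^d$, is attained exactly by almost all configurations in $Q_d$.
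\end{abstract}

\maketitle

\section{Background}

The $n$-cube $Q_n$ has vertex set $\{0,1\}^n$, and the neighbors of a vertex $w$ are the vertices $w+\ee_b$, where $b\in[n]=\{1,\ldots,n\}$, $\ee_b$ is a unit vector, and addition is mod 2. We often name a vertex by its support, so $13$ means $\ee_1+\ee_3$. A sub-$d$-cube is obtained by fixing $n-d$ coordinates; the other $d$ are its \emph{free} coordinates. The subcubes of a cube are its \emph{faces}, and those of codimension 1 are its \emph{facets}.

A \emph{configuration} in $Q_d$ is a set $H\subseteq V(Q_d)$, and its images under the automorphisms of $Q_d$ are its \emph{exact copies}. Given $H$ and $S\subseteq V(Q_n)$, a sub-$d$-cube $R$ is \emph{good} if $S\cap R$ is an exact copy of $H$. Let $\Gmax(H,d,n)$ be the largest number of good subcubes over all choices of $S$. Goldwasser and Hansen \cite{GH21} introduced the \emph{$d$-cube density}
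\[
\pi(H,d)=\lim_{n\to\infty}\frac{\Gmax(H,d,n)}{\binom nd2^{n-d}},
\]
which exists because the ratio is nonincreasing. They showed that $\pi(H,d)\geq d!/d^d$ for every $H$.

A \emph{perfect path} $P_{d+1}$ is an exact copy of $\{\emptyset,1,12,\ldots,12\cdots d\}$. Adding the antipodes of its vertices gives a \emph{perfect cycle} $C_{2d}$. Each facet of $Q_d$ meets $C_{2d}$ in a perfect path, and that path determines the cycle. The main theorems of \cite{GH21} are $\pi(C_8,4)=\frac3{32}$ and $\pi(P_4,3)=\frac38$. These are the first cases of Conjectures 3 and 4 of that paper:
\begin{align}
\pi(C_{2d},d)&=\frac{d!}{d^d}&&\text{for all }d\geq4,\label{conjC}\\
\pi(P_{d+1},d)&=\frac{d!}{(d+1)^{d-1}}&&\text{for all }d\geq3.\label{conjP}
\end{align}
Part of the interest of \eqref{conjC} is that it would make the general lower bound sharp.

There was evidence for both conjectures. As reported in \cite{GH21}, Chen proved for $C_{2d}$, $d\geq4$, that at most a fraction $d!/d^d+o(1)$ of the sub-$d$-cubes through a vertex \emph{of $S$} are good. By double counting, this gives $\pi(C_{2d},d)\leq\frac{2^d}{2d}\cdot\frac{d!}{d^d}=(2/e)^{d+o(d)}$. Also, a flag algebra computation of Baber matches \eqref{conjP} for $d=4$ to within $10^{-9}$. Further densities were later found by Goldwasser and Hansen \cite{GH24} and by Bodn\'ar and Pikhurko \cite{BP}. The latter, and independently Baber, showed that $\pi(C_6,3)=\frac13$. To our knowledge no other case of either conjecture has been settled.

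The corresponding notion for graphs is the inducibility of Pippenger and Golumbic \cite{PG}, which is at least $k!/(k^k-k)$ for every graph with $k$ vertices. Fox, Huang and Lee \cite{FHL} proved that almost all graphs attain this value, and Yuster \cite{Y} independently proved an asymptotic form of this. Kr\'al', Norin and Volec \cite{KNV} bounded the inducibility of cycles by sampling vertices one at a time, applying the AM--GM inequality, and estimating the contribution of each vertex. Grzesik and Kielak \cite{GK} obtained sharp results from that method by changing the order of sampling. Our upper bounds adapt these ideas to the coordinates of a cube.

\section{Results}

Both conjectures are false.

\begin{theorem}\label{false}
$\pi(C_{2d},d)>\frac{d!}{d^d}$ for all $d\geq12$, and $\pi(P_{d+1},d)>\frac{d!}{(d+1)^{d-1}}$ for all $d\geq10$.
\end{theorem}

The conjectured values are $(1/e)^{d+o(d)}$, where $1/e=0.3678\ldots$, and even this growth rate is wrong. Let
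\[
\lambda=\max_{x>0}\frac{x}{e^x-1/2}=0.4639\ldots.
\]

\begin{theorem}\label{exponential}
If $d\geq4$ and $H$ is $C_{2d}$ or $P_{d+1}$, then
\[
\frac{\lambda^d}{2ed}\leq\pi(H,d)\leq13\sqrt d\,e^{-d/2}.
\]
\end{theorem}

The upper bound lowers the base $2/e=0.7357\ldots$ given by Chen's result to $e^{-1/2}=0.6065\ldots$. In the positive direction, the first open case of \eqref{conjC} is true.

\begin{theorem}\label{ten}
$\pi(C_{10},5)=\frac{24}{625}$.
\end{theorem}

Although long perfect cycles do not attain the general lower bound, it is sharp for all large $d$.

\begin{theorem}\label{almost}
The fraction of configurations $H$ in $Q_d$ for which $\pi(H,d)=\frac{d!}{d^d}$ tends to $1$ as $d\to\infty$.
\end{theorem}

For the configurations in Theorems \ref{ten} and \ref{almost} we prove more: $\Gmax(H,d,n)\leq2^{n-d}(n/d)^d$ for every $n\geq d$, with equality when $d$ divides $n$. None of the proofs is computer-assisted. We have not closed the gap between the two bases in Theorem \ref{exponential}. Also, \eqref{conjC} remains open for $6\leq d\leq11$, and \eqref{conjP} for $4\leq d\leq9$.

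\section{Constructions}

We start from the blow-up of \cite{GH21}. Let $B$ be a configuration in $Q_m$, let $m$ divide $n$, and split $[n]$ into $m$ equal parts. The \emph{blow-up of $B$} consists of the vertices whose vector of parities on the parts lies in $B$. A sub-$d$-cube whose free coordinates lie in distinct parts meets the blow-up of a configuration $H$ in $Q_d$ in an exact copy of $H$. This gives $2^{n-d}(n/d)^d$ good subcubes. Such a subcube meets the blow-up of $C_{2d+2}$ in a perfect path. These two constructions give the values in \eqref{conjC} and \eqref{conjP}.

The blow-up of a sparse configuration misses most sub-$d$-cubes altogether, so many copies of it can be superimposed with little interference. This is like the random construction for a single vertex in \cite{GH21}, with whole blow-ups in place of points.

\begin{lem}\label{union}
Suppose $S\subseteq V(Q_n)$ makes a fraction $g$ of the sub-$d$-cubes good and meets a fraction $p$ of them. Then for each positive integer $r$, some set makes a fraction at least $rg(1-p)^{r-1}$ of them good.
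\end{lem}

\begin{proof}
Take the union of the images of $S$ under $r$ independent uniformly random automorphisms of $Q_n$. With probability at least $rg(1-p)^{r-1}$, a given sub-$d$-cube is good for one image and misses the others. (These $r$ events are disjoint when $H\neq\emptyset$; when $H=\emptyset$ the empty set makes every subcube good.)
\end{proof}

Let $K_{d,m}$ be the number of empty boxes when $d$ balls are thrown independently and uniformly into $m$ boxes. As $n\to\infty$, this is the limiting distribution of the number of parts containing no free coordinate of a random sub-$d$-cube. The parities of the subcube on those parts are independent and uniform. It meets the blow-up of $B$ if and only if these parities lie in the corresponding projection of $B$.

\begin{prop}\label{sparse}
$\pi(H,d)\geq\dfrac{\lambda^d}{e|H|}$ for every nonempty configuration $H$ in $Q_d$.
\end{prop}

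\begin{proof}
Let $p$ be the limiting fraction of sub-$d$-cubes which meet the blow-up of $H$. The power series of $e^x-\frac12$ has positive coefficients, so
\[
p\leq|H|\,\E\,2^{-K_{d,d}}=|H|\,\frac{d!}{d^d}\,[x^d]\left(e^x-\tfrac12\right)^d\leq|H|\,\frac{d!}{d^d}\,\lambda^{-d}.
\]
Let $r=\lfloor1/p\rfloor$. The function $rx(1-x)^{r-1}$ increases on $[\frac1{r+1},\frac1r]$, so $rp(1-p)^{r-1}\geq(\frac r{r+1})^r>\frac1e$. Lemma \ref{union} now gives $\pi(H,d)\geq\frac1{ep}\cdot\frac{d!}{d^d}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
The projection of $C_{2m}$ on any $k\geq1$ coordinates has $2k$ points. So its blow-up meets a limiting fraction $p(d,m)=\E\,\eta(K_{d,m})$ of the sub-$d$-cubes, where $\eta(0)=1$ and $\eta(k)=2k/2^k$ for $k\geq1$. By Lemma \ref{union} with $r=2$, it suffices to show that $p(d,d)<\frac12$ for $d\geq12$ and $p(d,d+1)<\frac12$ for $d\geq10$.

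Throw $d+1$ balls into $m+1$ boxes. Remove the last ball and its box, and throw any other balls from that box into the remaining boxes. The result is a uniform placement of $d$ balls in $m$ boxes, and the number of empty boxes has not increased. Since $\eta$ is nonincreasing, $p(d+1,m+1)\leq p(d,m)$. So we need only consider $(d,m)=(12,12)$ and $(10,11)$.

We have $32\eta(k)\leq k(k-1)-14k+60$ for all integers $k\geq0$. This is a direct check for $k\leq6$, and for $k\geq7$ the left side is less than 4 while the right side is $4+(k-7)(k-8)$. In both of our cases $K=K_{d,m}$ satisfies
\[
\E K=m\left(1-\tfrac1m\right)^d>4.22,\qquad
\E K(K-1)=m(m-1)\left(1-\tfrac2m\right)^d<14.81.
\]
Hence $32p(d,m)<14.81-59.08+60<16$.
\end{proof}

\section{Random sequences and the perfect 10-cycle}\label{sec:ten}

Fix $H$ and $S\subseteq V(Q_n)$. For a vertex $w$ let $N(w)=\{b\in[n]:w+\ee_b\in S\}$. The \emph{trace} of a coordinate $b$ is the function $f_b(w)=\one[b\in N(w)]$.

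A \emph{search} from $w$ chooses a sequence $b_1,\ldots,b_d$ of coordinates. Each $b_t$ is uniform in a set $X_t\subseteq[n]$ determined by $S$, $w$ and $b_1,\ldots,b_{t-1}$, and the search stops if this set is empty. Let $R$ be a good subcube containing $w$, and let $D$ be its set of free coordinates. The search \emph{finds} $R$ if $\{b_1,\ldots,b_d\}=D$.

The \emph{restricted search} instead chooses $b_t$ uniformly in $X_t\cap D$. We say the search \emph{fits} $R$ if the restricted search always finds $R$. In that case put $m_t=|X_t\cap D|$ and, with expectations taken over the restricted search,
\[
x_t=\frac{d|X_t|}{m_tn},\qquad
c_w(b)=\E\sum_{t=1}^d\frac{\one[b\in X_t]}{m_t},\qquad
\sigma_w=\frac1n\sum_{b\in[n]}\bigl(1-c_w(b)\bigr).
\]
If $b\in D$, then $\one[b\in X_t]/m_t$ is the conditional probability that $b_t=b$, so $c_w(b)=1$. Finally let $\psi(x)=x-1-\ln x$, which is nonnegative and decreases on $(0,1]$.

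\begin{lem}\label{search}
If a search from $w$ fits $R$, then the probability $P$ that it finds $R$ satisfies
\[
(n/d)^dP\geq\exp\Bigl(d\sigma_w+\E\sum_{t=1}^d\psi(x_t)\Bigr).
\]
\end{lem}

\begin{proof}
We have $P=\E\prod_tm_t/|X_t|$, so
\[
(n/d)^dP=\E\prod_tx_t^{-1}=\E\exp\sum_t\bigl(1-x_t+\psi(x_t)\bigr).
\]
Since $\E\sum_t(1-x_t)=d\sigma_w$, the result follows from Jensen's inequality.
\end{proof}

Suppose that at each vertex $w$ we run a search, possibly selected at random, and let $V_w(R)$ be $(n/d)^d$ times the probability of finding $R$. Then $\sum_{R\ni w}V_w(R)\leq(n/d)^d$. So there are at most $2^{n-d}(n/d)^d$ good subcubes, provided that
\begin{equation}\label{goal}
\sum_{w\in R}V_w(R)\geq2^d\qquad\text{for every good }R.
\end{equation}

For the rest of this section $d=5$ and $H=C_{10}$. Fix a good subcube $R$ and label it so that $D=[5]$ and its cycle is
\[
u_0,\ldots,u_9\;=\;\emptyset,\ 1,\ 12,\ 123,\ 1234,\ 12345,\ 2345,\ 345,\ 45,\ 5.
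\]
The other vertices of $R$ are $z_0=24$, $z_1=135$, and
\begin{align*}
v_0,\ldots,v_9\;&=\;15,\ 2,\ 13,\ 124,\ 1235,\ 234,\ 1345,\ 245,\ 35,\ 4,\\
y_0,\ldots,y_9\;&=\;3,\ 14,\ 125,\ 23,\ 134,\ 1245,\ 235,\ 34,\ 145,\ 25.
\end{align*}
Subscripts of $u,v,y$ are taken mod 10. The neighbors of $v_j$ on the cycle are $u_{j-1}$ and $u_{j+1}$, the only neighbor of $y_j$ on it is $u_j$, and $z_0,z_1$ have none. Every rotation or reflection of the cycle extends to an automorphism of $R$.

We say $b\in[n]$ \emph{matches} a facet $F$ of $R$ if $f_b=f_i$ on $F$, where $i\in D$ is the coordinate fixed on $F$. A coordinate cannot match two facets whose fixed coordinates $i,j$ differ. Indeed, on the 3-cube where the facets meet, the supports of $f_i$ and $f_j$ are a nonempty geodesic path and its antipodal image, and these are different. So $b$ matches no facet, one facet, or two opposite facets. In the last case $f_b=f_i$ on all of $R$, and we call $b$ a \emph{twin}.

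We use two searches. In the \emph{walk search} from $w$, put $w_0=w$ and $w_t=w_{t-1}+\ee_{b_t}$, and let
\[
X_t=N(w_{t-1})\setminus(X_1\cup\cdots\cup X_{t-1})\qquad(t=1,2,3).
\]
Let $X_4$ be the set of $b\notin X_1\cup X_2\cup X_3$ for which the sub-4-cube through $w$ with free coordinates $b_1,b_2,b_3,b$ meets $S$ in a perfect path. Let $X_5$ be the set of $b$ for which $b_1,\ldots,b_4,b$ are the free coordinates of a good subcube through $w$.

From each $u_j$, $v_j$ and $y_j$ the walk search fits $R$. The restricted search has two equally likely runs, which are mirror images and have different last coordinates. Up to symmetry the runs are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
w&b_1,\ldots,b_5&m_1,\ldots,m_5&X_1=&X_2\subseteq&X_3\subseteq&X_4\subseteq\\\hline
u_0&1,2,3,4,5&2,1,1,1,1&N(u_0)&N(u_1)&N(u_2)&N(u_3)\\
v_9&4,1,2,3,5&2,1,1,1,1&N(v_9)&N(u_0)&N(u_1)&N(u_2)\cap N(v_3)\\
y_0&3,1,2,4,5&1,2,1,1,1&N(y_0)&N(u_0)&N(u_1)&N(u_3)
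\end{array}
\]
The last column holds because $X_4$ avoids $N(u_0)$, so the path found after three steps must be extended at its other end.

In all three rows the first four steps span the facet $F_0$ on which coordinate 5 is 0. A facet determines a perfect cycle, so every $b\in X_5$ matches $F_0$. That is,
\begin{equation}\label{match}
\{w\in F_0:b\in N(w)\}=\{\emptyset,4,34,234,1234\}=\{u_0,v_9,y_7,v_5,u_4\}.
\end{equation}

For the walk search, let $\Delta(b)$ be the sum of $1-c_w(b)$ over the thirty vertices $u_j,v_j,y_j$.

\begin{lem}\label{walk}
Every term of $\Delta(b)$ is nonnegative. Moreover, $\Delta(b)\geq\frac52$ if $b$ matches no facet, and $\Delta(b)\geq\frac32$ if $b$ matches exactly one.
\end{lem}

\begin{proof}
Fix $w$. In each run $X_1,\ldots,X_4$ are disjoint. The one with $m_t=2$ is the same set $X$ in both runs, and $X_5\subseteq X$ by \eqref{match}. If $b\notin X$, then clearly $c_w(b)\leq1$. If $b\in X$, then $b$ lies in $X_5$ for at most one of the two runs, since their last coordinates differ. Thus $c_w(b)=1$ if it lies in one, and $c_w(b)=\frac12$ otherwise.

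Suppose $b$ matches no facet, and that it lies in $k$ of the sets $N(u_j)$ and $\ell$ of the sets $N(v_j)$. Let $\Delta_u$ and $\Delta_v$ be the contributions of the $u_j$ and the $v_j$ to $\Delta(b)$. By the previous paragraph $\Delta_u\geq k/2$ and $\Delta_v\geq\ell/2$. Summing the four steps in the second row of the table over all symmetric runs gives $\sum_jc_{v_j}(b)\leq\ell/2+k+k+\ell$. Combining the two bounds on $\Delta_v$,
\[
\Delta_v\geq\frac34\cdot\frac\ell2+\frac14\left(10-2k-\frac{3\ell}2\right)=\frac52-\frac k2,
\]
so $\Delta(b)\geq\frac52$.

Now suppose $b$ matches exactly one facet, say $F_0$. Among the $u_j$ and $v_j$, only $u_0,u_4,v_9,v_5$ have a run through $F_0$. By \eqref{match}, $b\notin N(u_1)\cup N(u_2)\cup N(u_3)$. If $b\in N(v_0)$, then $c_{v_0}(b)=\frac12$. If not, then $b$ lies in none of the sets $X_t$ of the run from $v_0$ through $u_1$. So $c_{v_0}(b)\leq\frac12$ in either case, and by symmetry $c_{v_4}(b)\leq\frac12$. Finally, if $b\in N(u_j)$ for some $5\leq j\leq9$, then $c_{u_j}(b)=\frac12$. If not, the run from $u_5$ through $u_6$ shows that $c_{u_5}(b)\leq\frac12$. Hence $\Delta(b)\geq\frac32$.
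\end{proof}

The walk search cannot find $R$ from $z_0$ or $z_1$, so we also need the \emph{pentagon search} from a vertex $w\notin S$. Form a graph on $X_1=[n]\setminus N(w)$ by joining $b$ and $b'$ when $w+\ee_b+\ee_{b'}\in S$. In this graph, let
\begin{itemize}
\item $X_2$ be the set of neighbors of $b_1$;
\item $X_3$ be the set of vertices adjacent to neither $b_1$ nor $b_2$;
\item $X_4$ be the set of vertices adjacent to $b_2$ and $b_3$ but not $b_1$;
\item $X_5$ be the set of vertices adjacent to $b_1$ and $b_3$ but to neither $b_2$ nor $b_4$.
\end{itemize}
Choosing the fourth vertex of a cycle before the third is the device of \cite{GK}.

\begin{lem}\label{pentagon}
The pentagon search from $z\in\{z_0,z_1\}$ fits $R$. We have $c_z(b)=0$ if $b\in N(z)$, $c_z(b)=1$ if $b$ is a twin, and $c_z(b)\leq\frac65$ for every $b$.
\end{lem}

\begin{proof}
The set $D$ lies in $X_1$ and induces the pentagon $1,3,5,2,4$. So $(m_1,\ldots,m_5)=(5,2,1,1,1)$, and $b_1,b_2,b_4,b_3,b_5$ is a uniformly random traversal of this pentagon. Elements of $N(z)$ lie in no $X_t$. A twin lies in the same sets $X_t$ as some element of $D$.

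Now let $b\in X_1$ have $\ell$ neighbors in $D$. The first two steps contribute $\frac15+\frac\ell{10}$ to $c_z(b)$. The sets $X_3$ and $X_4$ are disjoint and contain no neighbor of $b_1$, so they contribute at most $1-\frac\ell5$. If $b\in X_5$, then $\ell\geq2$ and $\{b_2,b_4\}$ is a maximal arc of non-neighbors of $b$ on the pentagon. There is at most one such arc with two vertices, so the last step contributes at most $\frac15$ when $\ell\geq2$ and nothing otherwise. This is at most $\frac\ell{10}$, and the total is at most $\frac65$.
\end{proof}

The choice between the two searches must not depend on $R$. We base it on $|N(w)|$, and Lemma \ref{walk} pays for the wrong choices.

\begin{proof}[Proof of Theorem \ref{ten}]
The blow-up gives the lower bound, so it suffices to prove \eqref{goal}. From $w\in S$ run the walk search. For $w\notin S$ put
\[
a(w)=\min\{1,5|N(w)|/n\},\qquad\theta(w)=a(w)^2e^{2-2a(w)}\in[0,1].
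\]
From such a vertex run the walk search with probability $\theta(w)$, and the pentagon search otherwise. Note that $\theta(w)=e^{-2\psi(a(w))}$ when $a(w)>0$.

If $X_t\subseteq N(w')$ for some $w'\notin S$, then $x_t\leq5|N(w')|/n$, and so $\psi(x_t)\geq\psi(a(w'))$. In the runs from $v_j$, both $X_1$ and $X_5$ lie in $N(v_j)$. In the runs from $y_j$, we have $X_1=N(y_j)$. By \eqref{match}, $X_5$ lies in $N(y_{j-3})$ in one run from $u_j$ and in $N(y_{j+3})$ in the other. Write $V_w$ for $V_w(R)$. Lemma \ref{search} and the inequality $e^x\geq1+x$ give
\begin{align*}
V_{v_j}&\geq1+5\sigma_{v_j},\\
V_{y_j}&\geq1+5\sigma_{y_j}-\psi(a(y_j)),\\
V_{u_j}&\geq1+5\sigma_{u_j}+\tfrac12\psi(a(y_{j-3}))+\tfrac12\psi(a(y_{j+3})).
\end{align*}
The terms involving $\psi$ cancel when we sum, so
\begin{equation}\label{thirty}
\sum_{j}\left(V_{u_j}+V_{v_j}+V_{y_j}\right)\geq30+\frac5n\sum_{b\in[n]}\Delta(b).
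\end{equation}

Let $z\in\{z_0,z_1\}$ and $a=a(z)$. Let $\varepsilon$ be the fraction of coordinates which are neither twins nor in $N(z)$. Lemma \ref{pentagon} gives $5\sigma_z\geq a-\varepsilon$, so by Lemma \ref{search},
\[
V_z\geq(1-\theta(z))e^{a-\varepsilon}=\left(e^a-a^2e^{2-a}\right)e^{-\varepsilon}.
\]
The function $ae^{2-a}$ is concave on $[0,1]$. Its tangent at $\frac34$ and the bound $e^{5/4}<\frac72$ give
\[
ae^{2-a}\leq e^{5/4}\left(\frac9{16}+\frac a4\right)\leq2+\frac{7a}8\leq\frac94+\frac a2+\frac{a^2}6.
\]
Multiplying by $a$ gives $a^2e^{2-a}\leq\frac54a+e^a-1$. Therefore
\begin{equation}\label{two}
V_z\geq\max\left\{0,1-\tfrac54a\right\}(1-\varepsilon)\geq1-\frac{25}4\cdot\frac{|N(z)|}n-\varepsilon.
\end{equation}

For $b\in[n]$ let $\kappa_z(b)$ be $0$ if $b$ is a twin, $\frac{25}4$ if $b\in N(z)$, and $1$ otherwise. (No twin lies in $N(z)$.) By \eqref{thirty} and \eqref{two},
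\[
\sum_{w\in R}V_w\geq32+\frac1n\sum_{b\in[n]}\bigl(5\Delta(b)-\kappa_{z_0}(b)-\kappa_{z_1}(b)\bigr).
\]
We use Lemma \ref{walk} to check that every summand is nonnegative. This is clear for twins. If $b$ matches no facet, the summand is at least $\frac{25}2-2\cdot\frac{25}4=0$. If $b$ matches exactly one facet, that facet contains some $z\in\{z_0,z_1\}$, and $b\notin N(z)$. The summand is then at least $\frac{15}2-1-\frac{25}4>0$. This proves \eqref{goal}.
\end{proof}

\section{Perfect paths}

For large $d$ most vertices of a good subcube are far from the path, so we start from a face of about half the dimension instead of from a vertex.

\begin{prop}\label{pathupper}
If $d\geq3$ and $t=\lceil d/2\rceil$, then $\pi(P_{d+1},d)\leq4\,t!/t^t$.
\end{prop}

\begin{proof}
Fix $S\subseteq V(Q_n)$. From each sub-$(d-t)$-cube $F$ which meets $S$ in a single vertex $w_0$, choose $b_1,\ldots,b_d$ as follows. Let $X_i=N(w_{i-1})\setminus(X_1\cup\cdots\cup X_{i-1})$, and stop if this is empty. If $X_i$ contains a free coordinate of $F$, let $b_i$ be the least one. Otherwise choose $b_i$ uniformly in $X_i$. Put $w_i=w_{i-1}+\ee_{b_i}$. The output is the subcube through $w_0$ with free coordinates $b_1,\ldots,b_d$.

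Let $R$ be good, with path $u_0,\ldots,u_d$, where $u_i=u_{i-1}+\ee_{a_i}$. The sets
\[
A_i=N(u_{i-1})\setminus\bigl(N(u_0)\cup\cdots\cup N(u_{i-2})\bigr)\qquad(i\in[d])
\]
are disjoint and $a_i\in A_i$. So $a_i$ is the only free coordinate of $R$ in $A_i$.

For each $t$-set $T\subseteq[d]$ containing 1, let $F_T$ be the face of $R$ through $u_0$ whose free coordinates are the $a_i$ with $i\notin T$. Then $F_T\cap S=\{u_0\}$, and from $F_T$ we output $R$ with probability at least $\prod_{i\in T}|A_i|^{-1}$. Each $i\geq2$ lies in a fraction $\rho=\frac{t-1}{d-1}\leq\frac12$ of the sets $T$. The weights $1,\rho,\ldots,\rho$ sum to $t$, so the weighted AM--GM inequality gives $|A_1|\prod_{i\geq2}(|A_i|/\rho)^\rho\leq(n/t)^t$. Using AM--GM again,
\[
\sum_T\prod_{i\in T}|A_i|^{-1}\geq\binom{d-1}{t-1}\Bigl(|A_1|\prod_{i\geq2}|A_i|^\rho\Bigr)^{-1}\geq\binom{d-1}{t-1}2^{t-1}\left(\frac tn\right)^t.
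\]
Summed over all good $R$, the left side is at most $\binom n{d-t}2^{n-d+t}$, the number of sub-$(d-t)$-cubes. Dividing by $\binom nd2^{n-d}$ and letting $n\to\infty$, we get
\[
\pi(P_{d+1},d)\leq\frac{2\,d!}{(d-t)!\binom{d-1}{t-1}t^t}=\frac{2d\,(t-1)!}{t^t}\leq\frac{4\,t!}{t^t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponential}]
The lower bound follows from Proposition \ref{sparse}, since $|H|\leq2d$. Every facet of a subcube which is good for $C_{2d}$ is good for $P_d$, so $\pi(C_{2d},d)\leq\pi(P_d,d-1)$. Proposition \ref{pathupper} and the estimate $t!\leq e\sqrt t\,(t/e)^t$ now give $\pi(H,d)\leq4e\sqrt t\,e^{-t}$, where $t=\lceil d/2\rceil$ for the path and $t=\lfloor d/2\rfloor$ for the cycle. In both cases this is at most $13\sqrt d\,e^{-d/2}$.
\end{proof}

\section{Almost all configurations}

In this section $d$ is large, $s=\lceil2\log_2d\rceil$, and all $o(1)$ bounds depend only on $d$. Let $h$ be the indicator function of $H$, and let $h_i(w)=h(w+\ee_i)$ for $i\in[d]$. An \emph{embedding} of $Q_t$ in a cube is a map $\xi\mapsto w+\sum_{k=1}^t\xi_k\ee_{i_k}$ with $i_1,\ldots,i_t$ distinct.

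\begin{lem}\label{random}
With probability $1-o(1)$, a uniformly random $H$ has the following properties.
\begin{enumerate}
\item[(i)] Distinct embeddings $\iota$ of $Q_s$ in $Q_d$ give distinct functions $h\circ\iota$.
\item[(ii)] For each face $F$ of dimension less than $s$, at least $d/10$ indices $j$ satisfy $h_j|_F\neq h_i|_F$ for all free coordinates $i$ of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct embeddings $\iota,\iota'$ are affine maps, so they differ at $2^{s-1}$ or more points $\xi$. Each of the pairs $\{\iota(\xi),\iota'(\xi)\}$ meets at most two others, so we can select at least $d^2/6$ disjoint ones. Thus $h\circ\iota=h\circ\iota'$ with probability at most $2^{-d^2/6}$. There are at most $4^dd^{2s}$ pairs of embeddings, and (i) follows.

Property (ii) is trivial in dimension 0. Let $F$ have dimension $t$, where $1\leq t<s$, and condition on $h|_F$. This determines $h_i|_F$ for the free coordinates $i$. The other restrictions $h_j|_F$ are independent and uniform, and each equals one of the former with probability at most $t2^{-2^t}\leq\frac14$. So (ii) fails for $F$ with probability at most
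\[
\sum_{k\leq d/10}\binom dk4^{-(0.9d-s)}\leq2^{0.47d-1.8d+2s}.
\]
There are at most $2^d(d+1)^s$ such faces, and (ii) follows.
\end{proof}

Fix $H$ with these properties. Property (i) then holds for embeddings of $Q_t$ for all $t\geq s$. Comparing the embeddings $\iota+\ee_i$ and $\iota+\ee_j$ also shows that
\begin{equation}\label{distinct}
h_1,\ldots,h_d\text{ have distinct restrictions to every face of dimension at least }s.
\end{equation}

Given $S\subseteq V(Q_n)$, we define a search from each vertex $w$. Let $F_t$ be the subcube through $w$ with free coordinates $b_1,\ldots,b_t$, identified with $Q_t$ in this order. For $t<s$, let $X_{t+1}$ be the set of coordinates whose trace on $F_t$ differs from those of $b_1,\ldots,b_t$. For $t\geq s$, there is at most one embedding $\iota$ of $Q_t$ in $Q_d$ such that $h\circ\iota$ is the indicator of $S\cap F_t$. If there is none, stop. Otherwise let $X_{t+1}$ be the set of coordinates whose trace on $F_t$ is $h_j\circ\iota$ for some $j\in[d]$ not used by $\iota$.

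Let $R$ be good. Identify it with $Q_d$ so that $S\cap R=H$. By (ii), the first $s$ steps of the restricted search choose new coordinates and have $m_t\geq d/10$. By \eqref{distinct}, the remaining free coordinates of $R$ then follow in uniformly random order. So the search fits $R$.

\begin{lem}\label{load}
For every $b\in[n]$, the average of $c_w(b)$ over $w\in R$ is at most $1$.
\end{lem}

\begin{proof}
Run the restricted search from a uniformly random $w\in R$, and let $f=f_b|_R$. Say that $f$ is \emph{accepted} if $f=h_{b_{t+1}}$ on $F_t$ for some $t\geq s$. By \eqref{distinct}, this happens for at most one $t$, and its conditional probability at time $t$ is $\one[b\in X_{t+1}]/m_{t+1}$. So the average in question is $\E\,T(f)$, where
\[
T(f)=\sum_{t=1}^s\frac{\one[b\in X_t]}{m_t}+\one[f\text{ is accepted}].
\]
The sum depends on $b$ only through $f|_{F_s}$, and is at most $10s/d$. Also $\E\,T(h_i)=1$ for each $i\in[d]$. Suppose, for a contradiction, that $\E\,T(f)>1$. Then $f$ is accepted with probability at least $1-10s/d$.

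We first show that $f$ is very close to some $h_i$. Let $J\notin\{b_1,\ldots,b_s\}$ be the index with $f=h_J$ on $F_s$. If there is none, let $J$ be the least unused index. Let $L=\lceil d^{1/3}\rceil$, and condition on the event that $J$ is among the last $L$ coordinates chosen. This event has probability $L/(d-s)$, whatever $w,b_1,\ldots,b_s$ are. So with conditional probability at least $1-10s/L=1-o(1)$, the function $f$ is accepted, and hence equals $h_J$ on $F_{d-L}$.

Write $F(w,W)$ for the face of $R$ through $w$ whose fixed coordinates are $W$. Under the conditioning, $F_{d-L}=F(w,U\cup\{J\})$, where $U$ is a uniform $(L-1)$-subset of $[d]\setminus\{b_1,\ldots,b_s,J\}$. Replacing $U$ by an independent uniform $(L-1)$-subset of $[d]$ changes probabilities by at most $(s+1)L/d=o(1)$. After this replacement,
\begin{equation}\label{agree}
f=h_J\text{ on }F(w,U\cup\{J\})\quad\text{with probability }1-o(1).
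\end{equation}

Take an independent copy $(w',J',U')$. With probability $1-o(1)$, both copies satisfy the equality in \eqref{agree}, $U\cap U'=\emptyset$, $J\notin U'$ and $J'\notin U$. If in addition $J\neq J'$, the two faces meet in a face of dimension at least $d-2L$ on which $h_J=h_{J'}$, contrary to \eqref{distinct}. So $J=J'$ with probability $1-o(1)$, and there is an index $i$ such that $J=i$ with probability $1-o(1)$.

Let $Z$ be the set where $f\neq h_i$. For uniform $w$ and an independent uniform $(L-1)$-subset $U$ of $[d]\setminus\{i\}$, it follows that $F(w,U\cup\{i\})$ meets $Z$ with probability $o(1)$. We use Shearer's inequality \cite{CGFS} in this form: if a subset of $\{0,1\}^N$ has density $\mu$, then the geometric mean of the densities of its projections on the $r$-subsets of $[N]$ is at least $\mu^{r/N}$. If $|Z|\geq d^{-11}2^d$, apply this in a facet with coordinate $i$ fixed on which $Z$ has density at least $d^{-11}$. Then $F(w,U\cup\{i\})$ meets $Z$ with probability at least $\frac12d^{-11(L-1)/(d-1)}=\frac12-o(1)$, a contradiction. Hence $|Z|<d^{-11}2^d$.

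Now we compare $T(f)$ with $T(h_i)$. Each value of $(w,b_1,\ldots,b_s)$ has probability at most $2^{-d}(10/d)^s$, and a given vertex lies in $F_s$ for at most $2^sd^s$ of these values. So the probability $q$ that $F_s$ meets $Z$ satisfies
\[
q\leq20^sd^{-11}\leq20d^{-2}.
\]
If $F_s$ meets $Z$, then $T(f)-T(h_i)\leq2$. If it does not, the sums in $T(f)$ and $T(h_i)$ agree, and by \eqref{distinct} $f$ can be accepted only at the step where $i$ is chosen. In that case $T(f)\leq T(h_i)$.

Since $\E\,T(f)\neq1$, there is a vertex $z\in Z$. With probability at least $\frac12(1-10s/d)\frac1d\geq\frac1{3d}$, the vertex $w$ agrees with $z$ in coordinate $i$ and $b_d=i$. Then $z\in F_{d-1}$, so $T(f)=T(h_i)-1$ unless $F_s$ meets $Z$. Altogether
\[
\E\,T(f)-1\leq2q-\left(\frac1{3d}-q\right)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $H$ have the properties in Lemma \ref{random}, and let $R$ be good. By Lemma \ref{load}, $\sum_{w\in R}\sigma_w\geq0$. So Lemma \ref{search} gives $\sum_{w\in R}V_w(R)\geq\sum_{w\in R}(1+d\sigma_w)\geq2^d$. This is \eqref{goal}, and therefore $\Gmax(H,d,n)\leq2^{n-d}(n/d)^d$. The blow-up of $H$ attains this bound whenever $d$ divides $n$.
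\end{proof}

\end{document}
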